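# Collapse and explosion times in self-gravitating systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lifetimes of the uniform and core-halo states are determined for $N$ particles with soft Coulomb attraction in a reflecting sphere. The softening radius $a$ tends to zero, subject only to $Na\ln(1/a)\to\infty$. It is proved that under Hamiltonian dynamics a metastable uniform state of temperature $T$ agrees with mean-field theory up to the time $\exp[(2-o(1))TNa\ln^2a]$. If the velocities are also redrawn at fixed energy, as rarely as once in any power of $N$ crossing times, a matching upper bound holds. The exponent is smaller than the existing heuristic estimates. The explosion energy is shown to be $(1+o(1))/(8a\ln^2a)$. Below it the core survives for a time $\exp[N(\Delta+o(1))]$, with $\Delta$ given in closed form, and above it the explosion takes a subexponential time. Here too the lower bound holds for Hamiltonian dynamics, and the upper bounds use the redraws.

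## I. INTRODUCTION

Attracting particles confined to a sphere have two kinds of equilibrium when the $1/r$ potential is softened at a small radius $a$: a comparatively uniform state, and a dense core in a dilute halo [1–4]. In the microcanonical mean-field (MF) theory the uniform branch ends at a collapse energy, which for $a=0$ is Antonov's value $\epsilon_A\approx-0.335$. The core-halo branch ends at an explosion energy $\epsilon_{\rm expl}$. Between the two, one of the states is metastable.

Ispolatov and Karttunen [5] followed both transitions by molecular dynamics for $a=0.005$ and $125\le N\le500$. They found the MF description of both states accurate and saw metastable uniform states decay after a finite time. They later studied the slow exchange of heat between core and halo [6]. These simulations leave open how the lifetimes depend on $N$ and $a$.

There are two heuristic answers for the uniform state. Building on Katz and Okamoto [7], Chavanis [8] estimated the lifetime as $e^{N\Delta s}$. Here $\Delta s$ is the entropy difference to the neighboring unstable isothermal sphere, and it stays positive as $a\to0$. Destri and de Vega [9], whose work is the closest to ours, recognized that collapse can start from a small nucleus of radius about $a$. Working in the canonical ensemble, they estimated the lifetime as $\exp[\frac92TNa\ln^2a]$. The asymptotics of the core-halo branch have been studied with two-component trial models [10].

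The rigorous literature addresses other questions. Kiessling [11] derived the microcanonical MF theory for global entropy maxima. Exponentially long exit times are known for some MF diffusions with a fixed regular interaction [12]. Neither result gives the lifetimes in the model of Ref. [5].

In this paper we prove lower bounds on both lifetimes for the Hamiltonian dynamics. We also show that these bounds are attained once very rare, energy-conserving velocity redraws are added. With $L=\ln(1/a)$, the lifetime of the uniform state is
$$\exp[(2+o(1))\,TNaL^2].\tag{1}$$
The constant has a simple origin. Moving a mass fraction $\alpha$ into a ball of radius about $a$ changes the entropy per particle by roughly
$$\frac{\alpha^2}{2aT}-\alpha\ln\frac{\alpha}{a^3}.$$
The same expression arises in the canonical setting of Ref. [9]. Replacing the logarithm by $3L$ gives the constant $9/2$. The critical nucleus, however, has mass $\alpha\approx2TaL$, so the logarithm is asymptotic to $2L$. Most of our work goes into proving that no other fluctuation is cheaper and that the dynamics realizes this barrier.

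We use three known ideas: bounding an escape rate by an equilibrium weight [13], bounding a spectral gap by paths [14], and the localization of an excess of close pairs in one cluster [15].

Section II defines the dynamics and gives two general estimates. Section III treats the equilibrium states, and Sections IV and V treat collapse and explosion. Section VI collects the results and their limits.

## II. MODEL AND DYNAMICS

We use the rescaled units of Ref. [5], so time is measured in crossing times. The particles move in the unit ball $\Omega$, reflect specularly at its wall, and have energy
$$\frac12\sum_i|u_i|^2-\frac1N\sum_{i<j}V(x_i-x_j)=N\epsilon,\qquad V(x)=(|x|^2+a^2)^{-1/2}.$$
For a configuration $X=(x_1,\dots,x_N)$, the binding and kinetic energies per particle are
$$W=N^{-2}\sum_{i<j}V(x_i-x_j),\qquad K=\epsilon+W.$$
Under the unnormalized microcanonical measure $\mathcal M$, positions have the weight
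$$\pi(dX)=K_+^{3N/2-1}dX,$$
and the velocity vector $U\in\mathbb R^{3N}$ is uniform on the sphere of radius $v=\sqrt{2NK}$. The flow is defined almost everywhere and preserves $\mathcal M$ [16].

We consider a family of dynamics indexed by $\nu\in[0,1]$. At the times of a Poisson process of rate $\nu$, the vector $U$ is redrawn uniformly on its sphere. This is an energy-conserving version of Andersen's thermostat [17]. **The case $\nu=0$ is the Hamiltonian dynamics.**

The system is *prepared from a density* $\sigma$ if the positions are independent with density $\sigma$ and $U$ is uniform on its sphere. This is the initialization used in Ref. [5]. We write $P$ and $E$ for the corresponding probability and expectation.

Put
$$L=\ln(1/a),\qquad \gamma=aL^2,\qquad \Gamma=N\gamma,\qquad b=aL^3.$$
Limits are taken along any sequence with
$$a\to0,\qquad NaL\to\infty.\tag{2}$$
Then $\ln N=o(\Gamma)$ and eventually $1/a\le N^2$. In all dynamical statements $\epsilon=O(1/\gamma)$, so $K=O(N^2)$. "Whp" means with probability tending to one. "Cubes" are the cells of a fixed partition of space into cubes of side $b$. Constants $C$ may depend on fixed parameters, but not on $N$, $a$ or $\nu$.

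Call the multiples of $N^{-20}$ and the redraw times *checkpoints*. Between consecutive checkpoints a particle moves by $O(N^{-18})$. Its velocity changes by $O(N^{-16})$, apart from reflections.

**Lemma 1.** *Suppose $P\le\Lambda\mathcal M$ on a set $\mathcal T$. For $t\ge1$, the probability of starting in $\mathcal T$ and being in a set $\mathcal E$ at some checkpoint in $[0,t]$ is at most $3\Lambda tN^{20}\mathcal M(\mathcal E)$.*

*Proof.* Given the redraw times, the evolution preserves $\mathcal M$. Sum over the checkpoints. ∎

A *path* $X(\ell)$, $0\le\ell\le n_1\le N$, moves the particles one at a time. During each unit interval of $\ell$, one particle travels uniformly along a segment to a point at least $N^{-15}$ from the wall.

**Lemma 2.** *Let $\nu>0$ and $\mathcal D\subset\{K\ge k_0\}$, with $k_0>0$ fixed. Suppose each $X\in\mathcal D$ is the start of a random path that ends outside $\mathcal D$ and on which $K\ge k_0/2$. Suppose that, for every $\ell$, the image of $\pi|_{\mathcal D}$ under $X\mapsto X(\ell)$ is at most $\Lambda\pi$, where $\Lambda\geq1$. Prepare the system from a density bounded by a power of $N$. Then whp it is outside $\mathcal D$ at some checkpoint before the time $N^C\Lambda/\nu^2$.*

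*Proof.* Let $\Pi(X,dX')$ be the law of the configuration at the first redraw, starting from $X$ with uniform $U$. By time reversal, $\Pi$ is self-adjoint in $L^2(\pi)$. For $f$ vanishing outside $\mathcal D$, put
$$I(X)=\int\Pi(X,dX')\,[f(X')-f(X)]^2.$$
We shall prove
$$\int f^2d\pi\le\nu^{-1}N^C\Lambda\int I\,d\pi.\tag{3}$$
Call $X$ *interior* if every particle is at least $N^{-15}$ from the wall.

*Reduction to interior points.* Start the Hamiltonian flow $X_t$ from $X\in\mathcal D$. With probability $1-O(1/N)$, every particle with $|x_i|\ge1/2$ has radial speed at least $N^{-2}$. This speed changes at rate $O(N^4)$, so it stays above $N^{-2}/2$ for $t\le N^{-10}$. In that time the particle is reflected at most once, and it spends at most $4N^{-13}$ within $N^{-15}$ of the wall.

Hence, for $t$ uniform in $[0,N^{-10}]$, the configuration $X_t$ is interior with probability at least $1/2$. Average the inequality $f(X)^2\le2[f(X)-f(X_t)]^2+2f(X_t)^2$ over this event. By invariance of $\mathcal M$,
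$$\int f^2d\pi\le\nu^{-1}N^C\int I\,d\pi+4\int_{\rm interior}f^2d\pi.\tag{4}$$

*Short steps.* Let $X$ be interior with $K\ge k_0/2$, and put $r=N^{-20}$. If the first redraw occurs at time $t$, set $y=tU$. In dimension $d=3N$, with $B_r$ the ball of radius $r$, the density of $y$ is
$$\frac{\nu e^{-\nu|y|/v}}{v\,d\,|B_1|\,|y|^{d-1}}.$$
For $|y|\le2r$ no wall is met. The displacement is $\xi(1)$, where
$$\xi''=|y|^2v^{-2}F(X+\xi),\qquad \xi(0)=0,\qquad \xi'(0)=y,$$
and the force satisfies $|F|\le N^5$ and $\|DF\|\le CN^6$. The derivative of $y\mapsto\xi(1)$ is therefore the identity plus $O(N^{-15})$. So this map has Jacobian at most 2, and the image of $B_{r(1+1/N)}$ covers $B_r$. It follows that $\Pi(X,\cdot)$ dominates $\nu N^{-C}$ times the uniform law on $X+B_r$.

Take two such points with $|X-X'|\le r/N$. Their balls share at least a fraction $(1-1/N)^{3N}\ge e^{-4}$ of their volume. Averaging over the common part gives
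$$[f(X)-f(X')]^2\le\nu^{-1}N^C[I(X)+I(X')].\tag{5}$$

*Paths.* By convexity of $\Omega$, a path from an interior point stays interior. Cut it into polynomially many steps of length at most $r/N$, at deterministic values of $\ell$. Since $f=0$ at the end, (5) and the Cauchy–Schwarz inequality give
$$f(X)^2\le\nu^{-1}N^C\sum_\ell I(X(\ell)).$$
Average over paths, integrate against $\pi$, and use (4). This proves (3).

We have $\frac12\int I\,d\pi=\langle f,(1-\Pi)f\rangle$, and $\Pi$ preserves positivity. So (3) shows that $\Pi$ killed outside $\mathcal D$ has norm at most $1-\nu/(N^C\Lambda)$. Also $\pi(\mathcal D)\sup_{\mathcal D}dP/d\pi\le e^{CN\ln N}$. The probability of surviving $k=\lceil N^{C+2}\Lambda/\nu\rceil$ redraws therefore tends to zero. Whp these redraws take a time less than $2k/\nu$. ∎

## III. UNIFORM AND CORE-HALO EQUILIBRIUM STATES

For a probability density $\sigma$ on $\Omega$, put
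$$W[\sigma]=\tfrac12\iint V(x-y)\sigma(x)\sigma(y),\qquad K[\sigma]=\epsilon+W[\sigma],\qquad s[\sigma]=\tfrac32\ln K[\sigma]-\int\sigma\ln\sigma.$$
Local maxima of the entropy $s$ solve the MF equation
$$\sigma\propto\exp(\beta\,V*\sigma),\qquad \beta=\frac{3}{2K[\sigma]}.\tag{6}$$

As the uniform state at fixed $\epsilon>\epsilon_A$ we take the isothermal sphere $\rho$ of least density contrast, which solves (6) with $a=0$. Write $T=1/\beta$ for its temperature, $K_0=3T/2$ for its kinetic energy, and $\phi=|x|^{-1}*\rho$. The density $\rho\propto e^{\beta\phi}$ is bounded, and $\phi$ is Lipschitz.

We use the classical result [1–3,18] that the second variation of the entropy at $\rho$ is negative definite. Since the interaction operator is compact, there is $\kappa\in(0,1]$ such that
$$\beta\iint\frac{h(x)h(y)}{|x-y|}\rho(x)\rho(y)-\frac{2\beta^2}{3}\Big(\int\phi h\rho\Big)^2\le(1-\kappa)\int h^2\rho\tag{7}$$
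for all $h\in L^2(\rho)$ with $\int h\rho=0$.

The core-halo branch extends to energies of order $1/\gamma$. For a density or a configuration define
$$z=\sqrt{2\gamma W}.$$
A point core of mass $\alpha$ has $z=L\alpha$. When $\gamma\epsilon\to\omega\ge0$, put
$$g(z)=\tfrac32\ln(\omega+z^2/2)-3z,\qquad s_*=\ln|\Omega|-\tfrac32\ln\gamma.$$
For $\omega\ge1/8$ the function $g$ is decreasing. For $\omega<1/8$ it increases exactly on $(z_-,z_+)$, where
$$z_\pm=\tfrac12\big(1\pm\sqrt{1-8\omega}\big).$$

**Theorem 1.** *Let $a\to0$ and $\gamma\epsilon\to\omega$.*

*(a) If $0\le\omega<1/8$, then $s$ has a local maximum $\sigma_c$ with $z[\sigma_c]\to z_+$, $s[\sigma_c]=s_*+g(z_+)+o(1)$ and $\|\ln\sigma_c\|_\infty=O(L)$.*

*(b) If $0<\omega\le\infty$, then (6) has a solution bounded by 1. If $\omega>1/8$, it has no other solution.*

*Consequently, the supremum of the energies at which (6) has more than one solution is*
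$$\epsilon_{\rm expl}=\frac{1+o(1)}{8aL^2}.\tag{8}$$

We first record three estimates. For a probability measure $\sigma$, let $A$ be the union of the cubes of mass greater than $L^{-3}$. There are at most $L^3$ such cubes. Put $\alpha=\sigma(A)$.

Pairs at distance greater than $b$ contribute at most $1/b$ to $\iint V$. Closer pairs with a point outside $A$ contribute at most $54/(aL^3)$, since a point has only 27 neighboring cubes. Hence
$$z^2\le\gamma\iint_{A\times A}V\,d\sigma\,d\sigma+\frac{55}{L}\le(L\alpha)^2+\frac{55}{L}.\tag{9}$$
This also holds for a configuration, with $\sigma$ its empirical measure.

For a density, Jensen's inequality on $A$ and on its complement gives
$$\int\sigma\ln(|\Omega|\sigma)\ge\alpha\ln\frac{\alpha}{CL^3b^3}\ge(3-o(1))L\alpha-o(1).\tag{10}$$

Finally, take at most $N$ independent uniform points. The probability that some $L^3$ cubes contain at least $m$ of them is at most $(Cb^{-3})^{L^3}(CNL^3b^3/m)^m$. For $m\ge yN/L$ the probability is therefore at most
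$$\exp[-(3-o(1))Ny+o(N)],\tag{11}$$
uniformly in $y\ge0$. For $y<1/L$ this bound is trivial.

*Proof of Theorem 1.* The potential $V$ is a positive mixture of Gaussians, so it is positive definite. The Cauchy–Schwarz inequality gives
$$\|V*\sigma\|_\infty^2\le2W[\sigma]/a.\tag{12}$$

(a) By weak compactness and upper semicontinuity, $s$ attains its maximum on $\{z\ge1/2\}$ at some $\sigma_c$. On this set, (9) and (10) give
$$s\le s_*+g(z)+o(1)(1+z).$$
For a trial state, spread the mass $z_+/L$ uniformly over a ball of radius $a/L$, and the rest uniformly over $\Omega$. This state has $z\ge z_+-o(1)$. By convexity of $\sigma\ln\sigma$, it has $s\ge s_*+g(z_+)-o(1)$.

Since $z_+$ is the unique maximum of $g$ on $[1/2,\infty)$, we obtain $z[\sigma_c]\to z_+>1/2$ and the stated entropy. The constraint is thus inactive, so $\sigma_c$ is a local maximum and solves (6). Its inverse temperature is $O(\gamma)$, and (12) gives $\|\ln\sigma_c\|_\infty=O(L)$.

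(b) Here $\beta=O(\gamma)$, and $\|V*\sigma\|_\infty\le C\|\sigma\|_\infty$. The map defined by (6) is therefore a contraction, in the supremum norm, of the probability densities bounded by 1. It has exactly one fixed point among them.

For an arbitrary solution, put $y=\beta\|V*\sigma\|_\infty$, so that $\sigma\le e^y/|\Omega|$. If $y\le1$, then $\sigma<1$ and we have the solution just found. Otherwise, use the bound $\|V*\sigma\|_\infty\le C\|\sigma\|_\infty^{1/3}$, which holds for probability densities. It gives $1\le C\gamma e^{y/3}$, that is, $y\ge(3-o(1))L$. By (12),
$$\epsilon=\frac{3}{2\beta}-W\le\frac{3}{2\beta}-\frac{ay^2}{2\beta^2}\le\frac{9}{8ay^2}\le\frac{1+o(1)}{8\gamma}.$$
This is impossible for $\omega>1/8$. ∎

## IV. COLLAPSE

Let $\varphi(x,u)$ be a fixed smooth function with compact support away from the wall. Let $f_0$ be the product of $\rho$ and the Maxwellian of temperature $T$. The deviation from the MF prediction is measured by
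$$J=\frac1N\sum_i\varphi(x_i,u_i)-\int\varphi f_0.$$

**Theorem 2.** *Fix $\epsilon$ and $\delta>0$, and assume (2).*

*(a) Let $\epsilon>\epsilon_A$ and $0\le\nu\le1$, and prepare the system from $\rho$. Whp, for all $t\le\exp[(2T-\delta)\Gamma]$,*
$$|K-K_0|+|J|\le C\sqrt a\,L,$$
*and no ball of radius $a$ contains more than $3TNaL$ particles.*

*(b) Let $\nu>0$ and $\ln(1/\nu)=o(\Gamma)$. Prepare the system from any fixed bounded density whose kinetic energy, computed with $a=0$, is positive. For every fixed $K_1>0$, whp $K$ reaches $K_1$ before the time $\exp[(\frac43K_1+\delta)\Gamma]$.*

Part (b) applies below $\epsilon_A$ as well as above it, and it allows $\nu$ to be any negative power of $N$. When both parts apply, the first time $\tau$ at which $K\ge K_0+\delta$ satisfies, whp,
$$2T-\delta\le\frac{\ln\tau}{NaL^2}\le2T+2\delta.\tag{13}$$
This is the precise meaning of (1).

*Proof of (a).* Take $\delta$ small. It suffices to prove the claim with $2T-O(\delta)$ in the exponent, where the implied constant depends only on $\epsilon$. Set $q=1+\kappa/4$, and define $M$ by $M(1-1/q)=4T$.

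*Step 1: separation of scales.* Choose a symmetric polynomial $p(x,y)$ with
$$\sup_x\int\big||x-y|^{-1}-p(x,y)\big|^2\rho(y)\,dy\le\zeta^2.$$
This is possible for any $\zeta>0$, by truncation and the Weierstrass theorem. We require $\beta\zeta\le\kappa/4$ and impose one further smallness condition in Step 3. Write
$$V=p+R+V_s,\qquad V_s=(V-1/b)_+.$$
The short-range part $V_s$ vanishes beyond distance $b$. The kernel $p+R=\min(V,1/b)$ differs from $|x-y|^{-1}$ by $O(b^2)$ in $L^1(dy)$ and by $O(\sqrt b)$ in $L^2(dy)$, uniformly in $x$.

A bar will denote a kernel centered in each variable with respect to $\rho$. Center $\phi$ and the monomials occurring in $p$, and let $\xi=(\xi_1,\dots,\xi_{d_0})$ be an $L^2(\rho)$-orthonormal basis of their span. Define
$$Z=\frac1N\sum_i\xi(x_i),\qquad D=\frac1{N^2}\sum_{i<j}\bar R(x_i,x_j),\qquad S=\frac1{N^2}\sum_{i<j}V_s(x_i-x_j).$$
With $h=Z\cdot\xi$, put
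$$Y=\int\phi h\rho=\frac1N\sum_i\phi(x_i)-\int\phi\rho,\qquad Q=\iint p\,(h\rho)(h\rho)=\frac1{N^2}\sum_{i,j}\bar p(x_i,x_j).$$
Centering $p+R$ in the sum that defines $W$ gives
$$K=K_0+Y+\tfrac12Q+D+S+O(b^2+1/N).\tag{14}$$
The error is $o(\gamma)$, uniformly in $X$.

Since $\rho\propto e^{\beta\phi}$, we may rescale $\mathcal M$ by a constant so that, on $K>0$,
$$\mathcal M=wP,\qquad w=(K/K_0)^{3N/2-1}e^{-N\beta Y}.$$

*Step 2: the metastable region.* Put $\eta=4\sqrt{M\gamma}$ and
$$\mathcal B=\{|Z|\le\eta,\ |D|\le\delta\gamma,\ S\le2T^2\gamma\}.$$
On $\mathcal B$ we have $K=K_0+O(\eta)$. Also, $n$ particles in a ball of radius $a$ force
$$S\ge(1-o(1))\frac{n(n-1)}{2\sqrt5\,N^2a}.$$
Since $2\cdot5^{1/4}<3$, this gives $n\le3TNaL$ on $\mathcal B$. It thus suffices to keep the system in $\mathcal B$ and to control $J$.

For $|Z|\le\eta$, Taylor expansion and (7) give
$$\tfrac32\ln\Big(1+\frac{Y+Q/2}{K_0}\Big)-\beta Y=\frac\beta2Q-\frac{\beta^2}{3}Y^2+O(|Z|^3)\le\tfrac12(1-\kappa/2)|Z|^2.$$
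Combining this with (14) and the concavity of the logarithm, we obtain on $\mathcal B$
$$w\le e^{(2T+O(\delta))\Gamma}\,G,\qquad G=e^{(1-\kappa/2)N|Z|^2/2}\,\mathbf 1_{\{|Z|\le2\eta\}}.\tag{15}$$

Apply Bernstein's inequality to the projections of $Z$ on a fixed, sufficiently fine net of directions. For $y\le2\eta$ it gives
$$P(|Z|\ge y)\le Ce^{-(1-\kappa/8)Ny^2/2}.\tag{16}$$
Hence $EG^q\le C$. Call an event *negligible* if its probability is $O(e^{-M\Gamma})$. By Hölder's inequality,
$$E[G\mathbf 1_{\mathcal N}]\le Ce^{-4T\Gamma}\quad\text{for every negligible }\mathcal N.\tag{17}$$

*Step 3: three negligible events.* By (16), the event $|Z|\ge\eta/2$ is negligible.

For $D$ we use the inequality of Giné, Latała and Zinn [19], with decoupling [20], in the following form. Put $\chi^2=\sup_x\int\bar R(x,y)^2\rho(y)\,dy$. There is a universal $c_0$ such that, for $u\ge1$,
$$P\Big(\Big|\sum_{i<j}\bar R(x_i,x_j)\Big|\ge c_0\big[N\chi u+\sqrt N\chi u^{3/2}+\|\bar R\|_\infty u^2\big]\Big)\le c_0e^{-u}.$$
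Here $\chi\le8\zeta$ and $\|\bar R\|_\infty\le5/b$ eventually. Take $u=M\Gamma$ and divide the bracket by $N^2$. The result is at most
$$8\zeta M\gamma+O(\gamma^{3/2})+O(aL).$$
We fix $\zeta$ so that $8c_0\zeta M<\delta/4$. Then the event $|D|\ge\delta\gamma/2$ is negligible.

For $J$, write $u_i=\lambda\tilde u_i$. Here the $\tilde u_i$ are independent Maxwellian vectors of temperature $T$, with kinetic energy $\tilde K$ per particle, and $\lambda^2=K/\tilde K$. By Bernstein's inequality, outside a negligible event both $\tilde K-K_0$ and the value of $J$ computed with the $\tilde u_i$ are $O(\sqrt\gamma)$. On $\mathcal B$ we then have $\lambda=1+O(\sqrt\gamma)$. So $\mathcal B\cap\{|J|\ge C_1\sqrt\gamma\}$ is negligible for large enough $C_1$.

*Step 4: the critical nucleus.* We claim that
$$E\big[G;\ |Z|\le\eta,\ S\ge(2T^2-\delta)\gamma\big]\le e^{-(4T-O(\delta))\Gamma}.\tag{18}$$
Fix $\theta\le\delta$ with $\delta/(56\theta)\ge M+1$, and put $m=\lceil\theta NaL\rceil$. Call a particle *early* if fewer than $m$ particles of smaller label lie in its cube, and *late* otherwise. Define
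$$\psi_j(x)=\frac1N\sum_{i<j,\ i\text{ early}}V_s(x-x_i),\qquad S_1=\frac1N\sum_j\psi_j(x_j).$$
The function $\psi_j$ depends only on $x_1,\dots,x_{j-1}$. It satisfies
$$0\le\psi_j\le\frac{27m}{Na}\le28\theta L,\qquad\int\psi_j\rho\le Cb^2.$$
Use $e^y\le1+ye^y$ and integrate the particles one at a time. This gives
$$E\,e^{NS_1/(56\theta)}\le\exp(CNb^2a^{-1/2})=e^{o(\Gamma)}.$$
So the event $S_1\ge\delta\gamma$ is negligible, and (17) disposes of it.

Let $n$ be the number of late particles. Every pair not counted in $S_1$ contains a late particle. Therefore
$$S\le S_1+\frac{n^2/2+27mn}{N^2a}\le S_1+\frac{(n+27m)^2}{2N^2a}.$$
If $S\ge(2T^2-\delta)\gamma$ and $S_1<\delta\gamma$, it follows that $n\ge n_0$, for an integer
$$n_0=(2T-O(\delta))NaL.$$
A cube containing a late particle holds more than $m$ particles. Hence some $k=\lceil n_0/m\rceil=O(1)$ cubes together contain at least $n_0$ particles.

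Fix these cubes and the labels of $n_0$ particles in them. Let $Z'$ be obtained from $Z$ by replacing those particles with independent samples from $\rho$. Then $|Z-Z'|\le Cn_0/N\le\eta$, so $G(Z)\le e^{Cn_0}G(Z')$ when $|Z|\le\eta$. The vector $Z'$ is independent of the original positions of these particles, and $EG(Z')\le C$. Summing over cubes and labels bounds the remaining part of (18) by
$$C(Cb^{-3})^k\binom N{n_0}(Ckb^3)^{n_0}e^{Cn_0}\le\exp[-2Ln_0+O(n_0\ln L+L)].$$
Here we used $Nb^3/n_0=O(a^2L^8)$. By (2) the error term is $o(\Gamma)$, and (18) follows.

*Step 5: the dynamics.* Let $\mathcal E$ be the part of $\mathcal B$ on which at least one of the following holds:
$$|Z|\ge\eta/2,\qquad|D|\ge\delta\gamma/2,\qquad S\ge(2T^2-\delta)\gamma,\qquad|J|\ge C_1\sqrt\gamma.$$
By (15), (17) and (18),
$$\mathcal M(\mathcal E)\le e^{-(2T-O(\delta))\Gamma}.$$
Between checkpoints $Z$, $D$, $S$ and $J$ change by $o(\gamma)$. So a trajectory that leaves $\mathcal B$, or reaches $|J|=2C_1\sqrt\gamma$, first visits $\mathcal E$ at a checkpoint.

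Initially $E|Z|^2=O(1/N)$, $ED^2=O(N^{-2})$ and $ES=O(b^2)$. Hence whp the system starts in $\mathcal B\setminus\mathcal E$. Moreover, (14) shows that $\Gamma^{-1}\ln w\to0$ in probability. We may therefore apply Lemma 1 with $\mathcal T=\{w\ge e^{-\delta\Gamma}\}$ and $\Lambda=e^{\delta\Gamma}$. Since $\ln N=o(\Gamma)$, this proves (a). ∎

*Proof of (b).* The initial $K$ converges in probability to a positive number. So $dP/d\pi\le C^N$ on a set of probability tending to one. Choose $k_0<K_1$ so small that $C^N\pi(K\le k_0)\le e^{-N}$. By Lemma 1, whp $K>k_0$ at all checkpoints up to any time $e^{O(\Gamma)}$. It remains to apply Lemma 2 to $\mathcal D=\{k_0<K<K_1\}$.

Fix a small $\theta>0$, and fix $\lceil1/a\rceil$ disjoint balls of radius $\theta a$ in $\{|x|\le1/2\}$. For $X\in\mathcal D$, let $B$ be the first of them that contains at most $Na$ particles. At least $N/2$ particles satisfy
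$$\frac1N\sum_{j\ne i}V(x_i-x_j)\le4W\le C.$$
Move these particles, in uniformly random order, to independent uniform points of $B$. After $n$ completed moves, and during the next one,
$$K(X(\ell))\ge K(X)-\frac{C(n+1)}N+A_n,\qquad A_n=(1-2\theta^2)\frac{n(n-1)}{2N^2a}.\tag{19}$$
Stop after $n_1=\lceil C_2N\sqrt a\rceil$ moves. For large $C_2$ the path ends with $K>K_1$, and $K\ge k_0/2$ along it. By (19), the ratio of the densities of $\pi$ at $X$ and at $X(\ell)$ is at most
$$C^{n+1}(1+A_n/K_1)^{-(3N/2-1)}.$$

Now fix $X(\ell)=X'$ and count the ways it can arise.

- There are at most $2/a$ choices of $B$, and at most $N$ choices of the particle in motion.
- The $n$ particles already moved are among the at most $n+Na+1$ particles of $X'$ in $B$. This gives at most $2^{n+Na+1}$ choices.
- Each choice of the moved set has probability at most $(2n/N)^n$.
- Integrating over the original positions of the moved particles gives $(|\Omega|/|B|)^n=(\theta a)^{-3n}$.
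- The particle in motion gives a factor of at most $8|\Omega|/|B|$.

Put $\alpha=n/N$, and note that $1/(Na)=o(L)$. We obtain $\ln\Lambda\le N\max_{0\le\alpha\le n_1/N}\Phi(\alpha)+o(\Gamma)$, where
$$\Phi(\alpha)=\alpha\ln\frac{C\alpha}{a^3}+o(L)\alpha-\frac32\ln\Big(1+\frac{(1-2\theta^2)\alpha^2}{2aK_1}\Big).$$
For $\alpha\le\gamma$,
$$\Phi\le(2+o(1))L\alpha-(1-2\theta^2-o(1))\frac{3\alpha^2}{4aK_1}\le\Big(\frac{4K_1}{3(1-2\theta^2)}+o(1)\Big)\gamma.$$
For $\gamma\le\alpha\le n_1/N$, we have $\Phi\le3L\alpha-c\alpha^2/a<0$ with a fixed $c>0$. Taking $\theta$ small and applying Lemma 2 proves (b). ∎

## V. EXPLOSION

For $0<\omega<1/8$, define
$$\Delta(\omega)=g(z_+)-g(z_-)=3\Big[\operatorname{artanh}\sqrt{1-8\omega}-\sqrt{1-8\omega}\Big],\tag{20}$$
and put $\Delta=0$ for $\omega\ge1/8$. In both cases
$$\Delta=\sup_{0\le z'\le z}[g(z)-g(z')].$$

**Theorem 3.** *Assume (2), let $\gamma\epsilon\to\omega<\infty$, and fix a small $\delta>0$.*

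*(a) Let $0\le\omega<1/8$ and $0\le\nu\le1$, and prepare the system from $\sigma_c$. There is $c>0$ such that whp, for all $t\le e^{cN}$, we have $|z-z_+|\le\delta$ and there is a single core. That is, one ball of radius $a$ contains $(z_++O(\delta))N/L$ particles, and every ball of radius $a$ disjoint from it contains $O(\delta)N/L$.*

*If $\omega>0$, then whp $z>z_-$ for all $t\le\exp[N(\Delta-\delta)]$.*

*(b) Let $\omega>0$, $\nu>0$ and $\ln(1/\nu)=o(N)$. Prepare the system from $\sigma_c$, or from any density bounded by a power of $N$. Whp $z$ falls to $\delta$ before the time $\exp[N(\Delta+\delta)]$.*

The case $\omega=0$ includes every fixed energy $\epsilon$, where the core has mass $(1+o(1))/L$.

*Proof of (a).* We have $\|\ln\sigma_c\|_\infty=O(L)$, $V\le1/a$ and $L^4=o(N)$. Chebyshev's inequality then shows that initially, whp,
$$z=z_++o(1),\qquad\frac1N\sum_i\ln\sigma_c(x_i)=\int\sigma_c\ln\sigma_c+o(1).$$
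On this event, Theorem 1 gives
$$dP/d\pi\le\exp\{-N[s_*+g(z_+)-o(1)]\}.\tag{21}$$
By (9) and (11), for each fixed $z'>0$,
$$\pi(|z-z'|\le1/L)\le\exp\{N[s_*+g(z')+o(1)]\}.\tag{22}$$
A trajectory cannot cross this layer between checkpoints. Lemma 1 with $z'=z_-$ gives the last assertion of (a). With $z'=z_+\pm\delta$, it gives $|z-z_+|\le\delta$ up to a time $e^{cN}$.

Let $A$ and $\alpha$ be as in (9), for the empirical measure $\mu$. By (11), the event $\{|z-z_+|\le\delta,\ L\alpha>z_++2\delta\}$ has weight at most
$$\exp\{N[s_*+g(z_++\delta)-3\delta+o(1)]\}.$$
After decreasing $c$, whp it occurs at no checkpoint up to $e^{cN}$. At every such checkpoint, (9) then gives
$$L\alpha=z_++O(\delta),\qquad a\iint_{A\times A}V\,d\mu\,d\mu\ge(1-O(\delta))\alpha^2.$$
So there is a point $y$ with $a\int_AV(y-x)\,\mu(dx)\ge(1-O(\delta))\alpha$. Since $aV\le2/\sqrt5$ beyond distance $a/2$, all but $O(\delta)\alpha$ of the mass in $A$ lies within $a/2$ of $y$.

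A ball of radius $2a$ meets at most eight cubes, so it holds at most $8L^{-3}$ of the mass outside $A$. Particles move by $o(a)$ between checkpoints. The statement about the core follows. ∎

*Proof of (b).* We apply Lemma 2 to $\mathcal D=\{z>\delta\}$. Move all particles, in uniformly random order, to independent uniform points of the ball of radius $1-N^{-15}$. After $n$ moves, put $t=1-n/N$.

Uniformly in the starting point $X$, the following hold whp along the whole path:

1. $z(X(\ell))^2\ge t^2z(X)^2-o(1)$.
2. At least $[(1-t)z(X)-o(1)]N/L$ of the moved particles started in the set $A$ associated with $X$ in (9).
3. The final configuration has $z\le\delta$.

For the first property, the binding energy among the unmoved particles has mean $t^2W+O(1/(Na))$. A transposition of the order changes it by $O(1/(Na))$. By the bounded-difference inequality for random permutations, a deviation $1/(aL^3)$ has probability at most $2e^{-cN/L^6}$. We may therefore sum over $n$. The second property follows from (9) and Hoeffding's inequality for sampling without replacement, with deviation $N/L^2$. The third follows because the final $W$ has bounded mean.

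Condition the path on these three properties, which costs a factor of at most 2. Divide the starting points into $O(L^2)$ classes, according to the value of $z\in[0,L]$ to accuracy $1/L$. Fix a class, the set of moved particles, the particle in motion, and $X(\ell)=X'$.

By property 1, the ratio of the densities of $\pi$ at $X$ and at $X'$ is at most
$$\exp\Big\{\frac{3N}2\ln\frac{\omega+z^2/2}{\omega+t^2z^2/2}+o(N)\Big\}.$$
By property 2 and (11), the admissible original positions of the moved particles fill at most a fraction
$$\exp[-(3-o(1))N(1-t)z+o(N)]$$
of $\Omega^n$. The factor $|\Omega|^n$ cancels against the density of the targets, up to a constant. The particle in motion contributes another constant.

Averaging over the order and summing over the classes gives
$$\frac{\ln\Lambda}N\le\sup_{z\ge0,\ 0\le t\le1}\big[g(z)-g(tz)+o(1)(1-t)z\big]+o(1)=\Delta+o(1).$$
The last step is uniform in $z$ because $g'\le-2$ on $[3,\infty)$. Lemma 2 completes the proof. ∎

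## VI. CONCLUSION

For the soft Coulomb system in the regime (2), we have proved the following.

1. At every fixed energy above $\epsilon_A$, the uniform state follows the MF prediction under Hamiltonian dynamics up to the time $\exp[(2-o(1))TNaL^2]$. With rare velocity redraws this exponent is exact. For $a=N^{-\lambda}$ with $0<\lambda\le1$, the logarithm of the lifetime is $(2+o(1))T\lambda^2N^{1-\lambda}\ln^2N$.
2. The core-halo branch ends at $\epsilon_{\rm expl}=(1+o(1))/(8aL^2)$. Below this energy, a single core of mass $(z_++o(1))/L$ persists under Hamiltonian dynamics for exponentially long times.
3. With rare redraws, the explosion time below $\epsilon_{\rm expl}$ is $\exp[N(\Delta+o(1))]$, with $\Delta$ given by (20). Above $\epsilon_{\rm expl}$ it is at most $e^{o(N)}$.

By the first result, the unstable isothermal sphere does not set the lifetime at small softening, and the nucleation constant is $2$ rather than $9/2$.

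Some questions remain open. We have not proved upper bounds for $\nu=0$, which would require information on the mixing of the $N$-body flow. Theorem 2 follows the collapse up to any fixed kinetic energy, but its exponent is sharp only for the departure from the uniform state.

The asymptotic formulas are also not quantitative at $a=0.005$. There the predicted core mass $1/L\approx0.19$ agrees with Ref. [5], but (8) gives $0.89$, against the numerical MF value $0.267$. In particular, our results do not explain the delayed explosion reported there at $\epsilon=0.3$.
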